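\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Mye}{\mathrm{Rev}^{\mathrm{Mye}}}
\newcommand{\qd}{q^{\dagger}}
\newcommand{\ns}{n_{\mathrm{soph}}}
\newcommand{\nn}{n_{\mathrm{naive}}}
\newcommand{\len}{\mathcal{E}}
\newcommand{\lenmax}{\mathcal{E}_{\max}}

\title{A Short Revenue Analysis of Dynamic First Price Auctions\\ with Heterogeneous Buyers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agrawal, Balkanski, Mirrokni and Sivan designed a repeated first price auction to earn a constant fraction of the optimal revenue from an unknown mix of myopic buyers, lookahead buyers and learners. Can its guarantee be proved without following the reserve prices from epoch to epoch? We give a proof in four short lemmas, for the same mechanism and parameters. The guarantee is false as printed, so we prove a corrected statement and give an example for each correction.
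\end{abstract}

\section{Introduction}

A seller who meets the same buyers repeatedly can charge today for access to tomorrow's goods, but only buyers who care about tomorrow will pay. Agrawal, Balkanski, Mirrokni and Sivan~\cite{ABMS19} gave a mechanism for a seller who does not know which buyers these are. Buyers keep a good state by purchasing regularly at a high reserve price, and those who stop are confined to occasional ordinary auctions. The original analysis takes eleven lemmas and a case distinction, much of it spent comparing epochs with different lengths and prices. This suggests a question:
\begin{center}
\emph{Can the mechanism be analyzed without tracking how its parameters change?}
\end{center}

\paragraph{The setting.}
One item is offered to $n$ buyers in each of $T$ rounds, and all values are independent draws from a known distribution $F$. There are $\ns$ \emph{sophisticated} buyers, who look $\Omega(n)$ rounds ahead or have no policy regret. The other $\nn$ buyers are \emph{naive}: they are myopic or have no regret.

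\paragraph{The revenue benchmark.}
Let $\qd_m$ be the mean of the top $1/m$ fraction of $F$, and let $\Mye(m)$ be the optimal one-round revenue from $m$ buyers~\cite{Mye81}. The benchmark is $\qd_{\ns}+\Mye(\nn)$. The main theorem of~\cite{ABMS19} asserts that the mechanism, with parameters $\epsilon$ and $\rho$, earns a constant fraction of it per round, and specifically at least
\begin{equation}\label{eq:printed}
\frac{1-\epsilon}{4}\,\qd_{\ns}+\frac{\rho(1-\epsilon)}{2}\Bigl(1-\frac1e\Bigr)\Mye(\nn)-o(1).
\end{equation}

\paragraph{Main result.}
We give a short proof of~\eqref{eq:printed}, with $\Mye(\nn)$ improved to $\Mye(n)$. The printed statement cannot be proved verbatim, because it has counterexamples. We make four qualifications, and Appendix~\ref{sec:examples} shows that none can simply be deleted.
\begin{enumerate}[itemsep=1pt]
\item The coefficient $(1-\epsilon)/4$ is wrong for $\epsilon\ge1/2$. We prove it for $\epsilon\le0.49$. For every $\epsilon$ we obtain at least $(1-\epsilon)^2(1-\rho)/4$, the coefficient that the original proof arrives at.
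\item The price in the ordinary auctions must approximate Myerson's revenue. The original proof takes this for granted. It holds for regular $F$, but not for every $F$.
\item A no-regret learner must not offset regret at some values with gains at others. Running one learning algorithm per value ensures this.
\item Strategies do not depend on $T$. This is how we read the definition of a strategy in~\cite{ABMS19}.
\end{enumerate}
For regular $F$, one further lemma removes the third qualification, so the constant-fraction guarantee holds under the original definition of regret. In that case we fall short of the printed constant: we get $1/6$ in place of $\frac12(1-\frac1e)\approx0.316$, and we leave the gap open.

\subsection{Overview of the technical approach}

Three observations shorten the proof. First, all utilities can be measured in one unit, $a=\qd_n/n$. For a constant $c$ defined below, the good state is worth at least $\epsilon ca$ per round, and the bad state at most half as much. Neither bound depends on the states of the other buyers, so two different futures can be compared without matching their epochs.

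Second, the set of bad buyers only grows, so it is eventually constant. Revenue has to be computed only for this final set. We charge every buyer, good or bad, the same multiple of $\Mye(n)/n$, which removes the case distinction.

Third, any bad buyer could have taken any unsold item of an ordinary auction at the reserve. Each of them therefore wins in proportion to the number of unsold items. Adding up these wins bounds the sales for myopic buyers and learners together.

\subsection{Related work}

\paragraph{Robust dynamic auctions.}
The closest work is~\cite{ABMS19}, which extends the single-buyer results of~\cite{ADMS18}. We know of no other proof of its theorem. The mechanism, the good strategy and the plan of comparing the two states come from~\cite{ABMS19}. So do the estimates in Appendix~\ref{sec:general}, which we reprove in shorter form. Selling to no-regret learners alone is studied in~\cite{BMSW18,CWWZ23}.

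\paragraph{Learning in first price auctions.}
Regret for each value separately appears in~\cite{HST15}. Bounding an auction's performance by summing deviations is the method of~\cite{ST13}, applied to revenue in~\cite{HHT14}. Feldman, Lucier and Nisan~\cite{FLN16} show that a common random bid can sustain low revenue without regret, and our third example adapts their construction. Zhang~\cite{Zha26} studies this effect with common values and reserve prices.

\paragraph{Ex ante bounds.}
Our bound on Myerson's revenue is the standard ex ante argument~\cite{CHMS10}. The unit $a$ is known as the ideal utility of an agent with share $1/n$ in repeated allocation without money, where it also measures guarantees against arbitrary opponents~\cite{GBI21,BFT23}.

\section{Preliminaries}

The distribution $F$ is supported on $[0,\infty)$ and has finite mean. It has no atoms, as is implicit in~\cite{ABMS19}. It is \emph{regular} if $R(u)=uF^{-1}(1-u)$ is concave. For $m\ge1$ put
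\[
q_m=F^{-1}(1-1/m),\qquad \qd_m=\E[v\mid v\ge q_m],\qquad
\theta_m=\frac{1-(1-u^*)^m}{m},\qquad p_m=F^{-1}(1-\theta_m),
\]
where $u^*$ maximizes $R$, and set $\qd_0=0$. For integer $m$, $\theta_m$ is a given buyer's probability of winning Myerson's auction with $m$ buyers. Since $\theta_m\le1/m$, we have $p_m\ge q_m$.

In a first price auction with reserve $r$, the highest bidder wins if her bid is at least $r$. Her utility is her value minus her bid. Ties are broken by any rule that does not see the values. A strategy determines a bid from the public history and the buyer's own values and coin tosses so far. It does not take $T$ as an input. Thus there is one infinite play, observed up to round $T$, and $o(\cdot)$ refers to $T\to\infty$ with everything else fixed.

We use the \emph{strong law} in its martingale form. If $(X_t)$ is adapted and, given the past, $|X_t|$ is stochastically dominated by a fixed integrable $Y$, then $\sum_{t\le T}(X_t-\E[X_t\mid\text{past}])=o(T)$ almost surely.\footnote{The usual proof applies. Truncating $X_t$ at $t$ is harmless because $\sum_t\Pr(Y>t)<\infty$ and $\E[Y;Y>t]\to0$. Since $\sum_t\E[\min(Y,t)^2]/t^2<\infty$, martingale convergence and Kronecker's lemma finish the argument.} A buyer's current value is independent of the others' current bids, so when we study her we may include those bids in the past.

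\subsection{Lookahead behavior}

In round $t$, a \emph{$k$-lookahead} buyer evaluates a strategy by her expected utility in rounds $t,\dots,t+k$. She is \emph{myopic} if $k=0$.

\begin{definition}[Undominated play]
A strategy is dominated at a history if another strategy is at least as good for every current value and all strategies of the other buyers, and strictly better for some. A buyer plays undominated strategies if each of her bids comes from a strategy that is not dominated at the current history.
\end{definition}

Such a myopic buyer bids at least the reserve $r$ whenever $v>r$, since bidding $r$ dominates bidding less. She never pays more than $v$, since bidding $0$ dominates any bid that risks this.

\subsection{Learning behavior}

An \emph{expert} maps a buyer's current value and a summary of the state to a bid. The summary consists of her own state, the numbers of good and bad buyers that set the current reserves, and the counter of unsold items defined below. In~\cite{ABMS19} the experts are discretized to arbitrary accuracy, and like that paper we neglect the discretization error.

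A buyer's \emph{regret} against an expert is the utility that its bids would have earned, with the actual histories and competing bids held fixed, minus her own utility. Her \emph{policy regret}~\cite{ADT12} instead credits the expert with its utility in the play that results from following it from the first round. A \emph{no-regret} or \emph{no-policy-regret} learner keeps the corresponding quantity at most $o(T)$ against each expert, almost surely. We need this only against the strategies that the other buyers actually use.

\section{The Repeated First Price Auction Mechanism}

We restate the mechanism of~\cite{ABMS19} with $\delta=\epsilon$, as in their theorem. Fix $\epsilon\in(0,1)$ and $0<\rho\le\epsilon(1-\epsilon)^4/12$, and let $H=4\ln(1/\epsilon)/\epsilon^2$. The buyers are divided into a good set $G$ and a bad set $B$, which is initially empty. At the start of each epoch, set
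\[
m_g=\max(1,|G|),\qquad m_b=\max(n/2,|B|),\qquad N=\frac{m_gH}{1-\epsilon},\qquad \len=\frac{2N}{1-\rho}.
\]
The epoch has $\len$ rounds, in two phases.\footnote{As in~\cite{ABMS19}, we treat $H$, $N$ and $\rho\len$ as integers. The proof allows $H$ to be rounded up. Their pseudocode increments the counter of unsold items before testing it, whereas their analysis counts only earlier rounds. We follow the analysis, since otherwise their good strategy could be expelled.}
\begin{enumerate}
\item \textbf{Bad state auctions.} Run $\rho\len$ first price auctions among $B$, with reserve $r^b=p_{m_b}-\epsilon q_{m_b}/n$.
\item \textbf{Good state auctions.} Run $2N$ first price auctions with reserve $r^g=(1-\epsilon)\qd_{m_g}$ among the \emph{active} buyers, the members of $G$ with fewer than $H$ wins in this phase. A round is \emph{critical} if at least $N$ earlier items of this phase went unsold. An active buyer who bids below $r^g$ in a critical round is \emph{expelled}: she moves to $B$ forever.
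\end{enumerate}
Let $\lenmax$ be the epoch length when $m_g=n$, and put
\[
c=\frac{(1-\epsilon)^2(1-\rho)}{2},\qquad a=\frac{\qd_n}{n}>0.
\]
Since $(1-\rho)/8\ge1/12$, the bound on $\rho$ gives $\rho\le\epsilon c/4$.

\section{Revenue Analysis: Main Result}

\begin{definition}[Buyer classes]
A buyer is sophisticated if she is a no-policy-regret learner or is $k$-lookahead with
\[
k\ge\frac{80\ln(1/\epsilon)\,n}{\epsilon^3(1-\epsilon)^2(1-\rho)}=\frac{10\,\lenmax}{\epsilon(1-\epsilon)}.
\]
She is naive if she is myopic or a no-regret learner.
\end{definition}

The second and third qualifications of the introduction are the following conditions.
\begin{enumerate}[label=(A\arabic*),leftmargin=3em]
\item $\theta_mp_m\ge(1-1/e)\Mye(n)/n$ for every value $m\ge1$ that $m_b$ can take. All regular distributions satisfy this (Appendix~\ref{sec:benchmark}).
\item For every interval $I$, each no-regret learner has regret at most $o(T)$ on the bad state auctions in which her value lies in $I$.
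\end{enumerate}

\begin{theorem}\label{thm:main}
Suppose that every buyer is sophisticated or naive, and that myopic and lookahead buyers play undominated strategies. The expected revenue per round is at least
\[
(c-\beta)\,\qd_{\ns}+\beta\,\Mye(n)-o(1)
\]
in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item \textup{(A1)} and \textup{(A2)} hold, and $\beta=\frac{\rho(1-\epsilon)}{2}(1-\frac1e)$;
\item $F$ is regular, and $\beta=\frac{\rho(1-\epsilon)}{6}$.
\end{enumerate}
In both cases $c-\beta\ge(1-\epsilon)^2(1-\rho)/4$, and $c-\beta\ge(1-\epsilon)/4$ if $\epsilon\le0.49$.
\end{theorem}

The proof has four parts, which follow some elementary facts in Appendix~\ref{sec:benchmark}.

\paragraph{Revenue and utility in each state (Appendix~\ref{sec:general}).}
Lemma~\ref{lem:good} bounds what a good buyer pays and what she can secure. Lemma~\ref{lem:bad} bounds what a bad buyer can earn.

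\paragraph{Sophisticated buyers (Appendix~\ref{sec:soph}).}
Lemma~\ref{lem:soph} compares these bounds and concludes that sophisticated buyers are never expelled.

\paragraph{Naive buyers (Appendix~\ref{sec:naive}).}
Lemma~\ref{lem:sales} shows that bad state auctions sell often. Lemma~\ref{lem:pooled} replaces it in case (ii) and is not needed for case (i).

\paragraph{Main result (Appendix~\ref{sec:main}).}
We add the revenue of the two phases once the states have stopped changing.

\begin{thebibliography}{CWWZ23}

\bibitem[ABMS19]{ABMS19}
S.~Agrawal, E.~Balkanski, V.~Mirrokni, and B.~Sivan.
Dynamic first price auctions robust to heterogeneous buyers. arXiv:1906.03286, 2019.
Extended abstract: Robust repeated first price auctions, \emph{EC}, 2021.

\bibitem[ADMS18]{ADMS18}
S.~Agrawal, C.~Daskalakis, V.~Mirrokni, and B.~Sivan.
Robust repeated auctions under heterogeneous buyer behavior. \emph{EC}, 2018.

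\bibitem[ADT12]{ADT12}
R.~Arora, O.~Dekel, and A.~Tewari.
Online bandit learning against an adaptive adversary: from regret to policy regret. \emph{ICML}, 2012.

\bibitem[BFT23]{BFT23}
S.~Banerjee, G.~Fikioris, and \'E.~Tardos.
Robust pseudo-markets for reusable public resources. arXiv:2302.09127, 2023.

\bibitem[BMSW18]{BMSW18}
M.~Braverman, J.~Mao, J.~Schneider, and S.~M. Weinberg.
Selling to a no-regret buyer. \emph{EC}, 2018.

\bibitem[CHMS10]{CHMS10}
S.~Chawla, J.~Hartline, D.~Malec, and B.~Sivan.
Multi-parameter mechanism design and sequential posted pricing. \emph{STOC}, 2010.

\bibitem[CWWZ23]{CWWZ23}
L.~Cai, S.~M. Weinberg, E.~Wildenhain, and S.~Zhang.
Selling to multiple no-regret buyers. arXiv:2307.04175, 2023.

\bibitem[FLN16]{FLN16}
M.~Feldman, B.~Lucier, and N.~Nisan.
Correlated and coarse equilibria of single-item auctions. arXiv:1601.07702, 2016.

\bibitem[GBI21]{GBI21}
A.~Gorokh, S.~Banerjee, and K.~Iyer.
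The remarkable robustness of the repeated Fisher market. \emph{EC}, 2021.

\bibitem[HHT14]{HHT14}
J.~Hartline, D.~Hoy, and S.~Taggart.
Price of anarchy for auction revenue. \emph{EC}, 2014.

\bibitem[HST15]{HST15}
J.~Hartline, V.~Syrgkanis, and \'E.~Tardos.
No-regret learning in Bayesian games. arXiv:1507.00418, 2015.

\bibitem[Mye81]{Mye81}
R.~Myerson.
Optimal auction design. \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[ST13]{ST13}
V.~Syrgkanis and \'E.~Tardos.
Composable and efficient mechanisms. \emph{STOC}, 2013.

\bibitem[Zha26]{Zha26}
L.~Zhang.
Coarse revenue guarantee in first price auction and beyond. arXiv:2610.24901, 2026.

\end{thebibliography}

\appendix

\section{Bounds on the Revenue Benchmark}\label{sec:benchmark}

As $m$ grows, $\qd_m$ increases and $\qd_m/m=\E[v;\,v\ge q_m]$ decreases. Also
$\Mye(n)\le\E\max_iv_i\le q_n+n\E(v-q_n)^+=\qd_n$. Hence
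\begin{equation}\label{eq:share}
\qd_m/m\ \ge\ a\ \ge\ \Mye(n)/n\qquad(1\le m\le n).
\end{equation}

Now let $F$ be regular. In Myerson's auction with $n$ buyers, each buyer faces a price determined by the others. Given that price she buys with some probability $U$, where $\E U=\theta_n$. By Jensen's inequality her expected payment is $\E R(U)\le R(\theta_n)$. The function $1-(1-u^*)^m$ is concave in $m$ and vanishes at $0$, so $\theta_n\le\theta_m\le\theta_1=u^*$. Since $R$ is nondecreasing up to $u^*$,
\begin{equation}\label{eq:regular}
\theta_mp_m=R(\theta_m)\ge R(\theta_n)\ge\Mye(n)/n\qquad(1\le m\le n).
\end{equation}

\section{Revenue and Utility in Each State}\label{sec:general}

The definitions give $c\len=(1-\epsilon)m_gH$. Together with~\eqref{eq:share} and $\qd_{m_g}\le\qd_n$, this yields
\begin{equation}\label{eq:bill}
Hr^g=c\len\,\qd_{m_g}/m_g\qquad\text{and}\qquad ca\len\le Hr^g\le ca\lenmax.
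\end{equation}

\begin{definition}[Good strategy~\cite{ABMS19}]
In a good state auction, $s^g$ bids $r^g$ if $v\ge q_{m_g}$ or the round is critical, and bids $0$ otherwise.
\end{definition}

This strategy is one of the experts, and a buyer who follows it is never expelled.

\begin{lemma}\label{lem:good}
A good buyer who is not expelled during an epoch wins exactly $H$ items in it. If she follows $s^g$, her expected utility in the epoch is at least $\epsilon ca\len$, whatever the earlier history and the other buyers' strategies.
\end{lemma}

\begin{proof}
Write $m=m_g$. If she were still active at the end, she would have met the reserve in every critical round, so at most $N$ items would be unsold. But at most $mH<N$ items are sold, and the phase has $2N$ rounds. So she wins $H$ items.

Now let her follow $s^g$, so that she pays $Hr^g$. Call a round \emph{free} if it is not critical, she is active, and no competitor meets the reserve. She wins successive free rounds independently with probability $1/m$. If she is still active when the critical rounds begin, then the $N$ unsold rounds were all free, and she won fewer than $H$ of the first $N$ free rounds. Since $H=(1-\epsilon)N/m$, the Chernoff bound gives this probability at most $e^{-\epsilon^2H/2}\le\epsilon^2$.

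She therefore wins at least $(1-\epsilon^2)H$ noncritical rounds in expectation. Such a win depends on her value only through the event $v\ge q_m$, so its expected value is $\qd_m$. By~\eqref{eq:bill}, her expected utility is at least
\[
(1-\epsilon^2)H\qd_m-Hr^g=\epsilon Hr^g\ge\epsilon ca\len.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bad}
A buyer's utility in a bad state auction is at most $(v-r^b)^+$, and $\E(v-r^b)^+\le2a$.
\end{lemma}

\begin{proof}
A winner pays at least $r^b$. With $m=m_b\in[n/2,n]$ we have $r^b\ge q_m-q_m/m$, so
\[
\E(v-r^b)^+\le\E(v-q_m)^++q_m/m=\qd_m/m\le2\qd_n/n.\qedhere
\]
\end{proof}

\section{Strategies of Sophisticated Buyers}\label{sec:soph}

\begin{lemma}\label{lem:soph}
Almost surely, no sophisticated buyer is ever expelled.
\end{lemma}

\begin{proof}
\emph{No-policy-regret learners.} By Lemma~\ref{lem:good} and the strong law applied to epochs, the expert $s^g$ earns at least $\epsilon caT-o(T)$ in its own play. By Lemma~\ref{lem:bad} and the strong law, a buyer who is ever expelled earns at most $2a\rho T+o(T)\le\epsilon caT/2+o(T)$. Her policy regret would then be linear.

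\emph{Lookahead buyers.} Consider an active buyer in a critical round. If she bids below $r^g$, she earns nothing more in this epoch. The later epochs that meet her window have total length at most $k+\lenmax$. By Lemma~\ref{lem:bad}, her lookahead utility is at most
\[
2a\rho(k+\lenmax)\le\epsilon ca(k+\lenmax)/2.
\]
Suppose instead that she follows $s^g$ from now on. Her window contains at most two incomplete epochs, each costing at most $ca\lenmax$ by~\eqref{eq:bill}. Complete epochs cover at least $k-2\lenmax$ rounds, and whether an epoch fits in the window is known when it starts. By Lemma~\ref{lem:good}, her lookahead utility is at least
\[
\epsilon ca(k-2\lenmax)-2ca\lenmax.
\]
The second bound exceeds the first by at least $ca(\epsilon k-9\lenmax)/2>0$, for every current value and all strategies of the others. So a strategy that may bid below $r^g$ here is dominated by the one that switches to $s^g$ in exactly that event.
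\end{proof}

\section{Strategies of Naive Buyers}\label{sec:naive}

The bad set only grows, so it eventually equals some set $B$. By Lemma~\ref{lem:soph}, all members of $B$ are naive. Suppose that $B\ne\emptyset$, and write $r=r^b$, $p=p_{m_b}$ and $\theta=\theta_{m_b}$ for the final parameters. Then
\[
|B|\theta\le1,\qquad \Pr(v>p)=\theta,\qquad (1-\epsilon)p\le r\le p.
\]
In this section we count only the bad state auctions up to round $T$ whose set of participants is $B$. There are $S=\rho T-o(T)$ of them, and the members of $B$ take part in only finitely many other auctions. Let $s$ be the fraction of these $S$ auctions that sell. All statements hold almost surely. Although $B$ is random, the strong law applies to each of its finitely many possible values.

\begin{lemma}\label{lem:sales}
Under \textup{(A2)}, $s\ge|B|\theta/2-o(1)$.
\end{lemma}

\begin{proof}
We claim that each $i\in B$ wins at least $\theta(1-s)S-o(T)$ auctions. Call an auction \emph{free} if no competitor of $i$ meets the reserve. All $(1-s)S$ unsold auctions are free. By the strong law, for any interval $I$, her value lies in $I$ in at least $\Pr(I)(1-s)S-o(T)$ free auctions.

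A myopic buyer wins every free auction with $v>p$, which proves the claim for her. For a learner, fix $\eta>0$ and partition $(p,\infty)$ into intervals $I$ on which $0<w_I\le v-r\le(1+\eta)w_I$. On such an interval, the expert that always bids $r$ never has negative utility and earns at least $w_I$ per free auction. The learner earns at most $(1+\eta)w_I$ per win. By (A2), she has at least $\Pr(I)(1-s)S/(1+\eta)-o(T)$ wins with $v\in I$. Summing over finitely many intervals of total probability at least $\theta-\eta$, and letting $\eta\to0$, proves the claim.

Summing the claim over $B$ gives $s\ge|B|\theta(1-s)-o(1)$. The lemma follows because $|B|\theta\le1$.
\end{proof}

Without (A2), a learner could hide regret at moderate values behind gains at high values. Regularity limits those gains.

\begin{lemma}\label{lem:pooled}
If $F$ is regular, then $s\ge|B|\theta/6-o(1)$, even without \textup{(A2)}.
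\end{lemma}

\begin{proof}
It suffices to consider horizons with $s\le1/6$. Let $\lambda$ and $\mu$ be $\theta$ times the numbers of learners and of myopic buyers in $B$, so that $\lambda+\mu=|B|\theta\le1$. An auction sells whenever a myopic value exceeds $p$, which has probability at least $1-e^{-\mu}\ge\mu/(1+\mu)$. Hence $\mu\le6s/5+o(1)$.

Describe a value by its rank $x=(1-F(v))/\theta$, which has density $\theta$, and put $w(x)=v-r$. Choose the unit of money so that $w(1/4)=3$. The function $xw(x)$ is concave, equals $1-x$ at $x=1/4$, and is nonnegative at $x=1$. Therefore
\[
w(x)\le1/x-1\ \text{ on }(0,\tfrac14],\qquad w(x)\ge1/x-1\ \text{ on }[\tfrac14,1].
\]
Let $J=\int_0^{1/4}w$, and let $D(z)=2\ln(1+z/2)\le z$ for $z\ge0$. Write the price of a sale as $r+z$, with $z=0$ if there is no sale. Let $\bar D$ be the average of $D(z)$ over the $S$ auctions, and let $\bar u$ be the learners' total utility divided by $S$. We bound $\bar u+\bar D$ from both sides.

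\emph{Lower bound.} Consider the expert that bids $r+(x^{-1/2}-2)^+$ if $x\le1$, and $0$ otherwise. Its expected payment above the reserve is at most $\theta\int_0^{1/4}(x^{-1/2}-2)\,dx=\theta/2$. Against competing bids of at most $r+z$, it wins whenever $x<(2+z)^{-2}$. Since $\int_{(2+z)^{-2}}^{1/4}dx/x=D(z)$, its expected utility against those bids is at least $\theta(J-D(z)-\frac12)$. If no competitor meets the reserve, it gains a further $\theta\int_{1/4}^1w\ge\theta(\ln4-\frac34)\ge\frac35\theta$. Apply the strong law and the regret bound to each learner, and sum. As $\frac35(1-s)\ge\frac12$ and $\lambda\le1$, we get
\[
\bar u+\bar D\ge\lambda J-o(1).
\]

\emph{Upper bound.} If a learner wins, the auction contributes $w-z+D(z)\le w$. If a myopic buyer wins, it contributes $D(z)\le D(w)$. So a sale contributes at most $3$, plus $(w-3)^+$ for each learner, plus $(D(w^+)-3)^+$ for each myopic buyer. These extra terms vanish unless $x<1/4$. Their means are $\theta(J-\frac34)$ and at most $\theta\int_0^1(2\ln\frac1x-3)^+dx=2e^{-3/2}\theta<\theta/2$, respectively. By the strong law,
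\[
\bar u+\bar D\le3s+\lambda(J-\tfrac34)+\mu/2+o(1).
\]

The two bounds give $\lambda\le4s+2\mu/3+o(1)$. Thus $\lambda+\mu\le4s+5\mu/3+o(1)\le6s+o(1)$.
\end{proof}

\section{Proof of the Main Result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g=n-|B|$ be the final number of good buyers. By Lemma~\ref{lem:soph}, $g\ge\ns$. By Lemma~\ref{lem:good} and~\eqref{eq:bill}, the good state auctions earn at least $c\,\qd_g-o(1)$ per round.

The bad state auctions earn at least $\rho s(1-\epsilon)p-o(1)\ge\beta\frac{n-g}{n}\Mye(n)-o(1)$ per round. This follows from Lemma~\ref{lem:sales} and (A1) in case (i), and from Lemma~\ref{lem:pooled} and~\eqref{eq:regular} in case (ii). The resulting bound is trivial if $B=\emptyset$. Since $\qd_g\ge\frac gn\Mye(n)$ by~\eqref{eq:share},
\[
c\,\qd_g+\beta\,\frac{n-g}{n}\Mye(n)\ \ge\ (c-\beta)\qd_g+\beta\,\Mye(n)\ \ge\ (c-\beta)\qd_{\ns}+\beta\,\Mye(n).
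\]
This bounds the limit inferior of the average revenue almost surely. Revenue is nonnegative, so Fatou's lemma gives the bound in expectation.

Finally, $\beta\le\rho\le c/4$, so $c-\beta\ge c/2=(1-\epsilon)^2(1-\rho)/4$. We always have $\rho<0.007$, so for $\epsilon\le0.49$,
\[
c-\beta\ge\frac{1-\epsilon}{2}\bigl(0.51\cdot0.993-0.007\cdot0.64\bigr)>\frac{1-\epsilon}{4}.\qedhere
\]
\end{proof}

\section{Regarding the Four Qualifications}\label{sec:examples}

The first three examples contradict~\eqref{eq:printed}. Let $F_{\gamma,V}$ be uniform on $[V,V+\eta]$ with probability $\gamma$ and uniform on $[1,1+\eta]$ otherwise, for a tiny $\eta>0$. In both uses below $\gamma V\le1/2$, so the monopoly price is $1$, $\theta_m=1/m$ and $p_m\in[1,1+\eta]$.

\paragraph{The first coefficient.}
Take a single lookahead buyer. She is never expelled, and bidding above $r^g$ is dominated. The revenue per round is thus $c\,\qd_1+o(1)$, and $c<(1-\epsilon)/4$ when $\epsilon\ge1/2$.

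\paragraph{Condition (A1).}
Take $F_{\gamma,V}$ with $\gamma=n^{-2}$, $V=n^2/2$ and $n$ large. Let all buyers be myopic and bid exactly the reserve when their value exceeds it, and $0$ otherwise. This is undominated. While $G\ne\emptyset$ and $r^g>2$, each epoch has a probability bounded away from zero of containing only low values, in which case everyone is expelled. So eventually all prices are at most $2$. Yet posting the price $V$ shows that $\Mye(n)\ge n/4$. Hence even the constant-fraction claim fails for general $F$.

\paragraph{Condition (A2).}
Take two learners, uniform tie-breaking, $\epsilon=0.001$, and $F_{\gamma,V}$ with $\gamma=0.01$ and $V=26-\epsilon/2$. We omit terms of order $\eta$. Then $1\le\Mye(2)\le1.5$, so (A1) holds. Both buyers abstain until they are expelled. After that, a high value exceeds the reserve $r$ by $25$, and a low value exceeds it by $\epsilon/2$.

Fix in advance a typical independent sample $X_1,X_2,\dots$ from the law on $[0,\frac12]$ with $\Pr(X>x)=(\frac12-x)/25$. Thus $\Pr(X>0)=0.02$ and $\E X=0.005$. A buyer with a high value bids $r+X_t+\eta$. A buyer with a low value bids $r+X_t$ if $X_t>0$, and abstains otherwise. Per bad state auction, each earns at least $\frac12(25\cdot0.0199-0.005)=0.24625$, whereas an expert earns at most
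\[
\frac\epsilon2+0.01\max_{0\le x\le1/2}(25-x)\Bigl(1-\frac{1/2-x}{25}\Bigr)<0.2456.
\]
So regret drifts downward. Let each buyer switch to a standard no-regret algorithm if her regret ever exceeds a large constant. She then has no regret against any opponent, and in this play she switches with arbitrarily small probability. The revenue per round is below $0.05\rho$, while~\eqref{eq:printed} promises more than $0.31\rho$. The example also contradicts the claim in Appendix~D of~\cite{ABMS19} that nearly every bad state auction with a learner's value above $p_{m_b}$ sells.

\paragraph{Independence of the horizon.}
Let $F$ be uniform on $[1,1+\epsilon/n]$, so that all values exceed $r^g$. Buyers $2,\dots,n$ run a no-regret algorithm for each state and value, never bid above their values, and meet the reserve while they are good. There is one exception: if buyer~1 opens with a particular bid outside the experts' grid, they first abstain until they are expelled.

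Following any expert, buyer~1 faces $n-1$ good buyers and earns $O(1/n)$ per round. By making the special bid she becomes the only good buyer and can earn $\epsilon c$ per round. If she knows $T$, she can therefore stop bidding after $O(T/n)$ rounds and still have no policy regret. The revenue per round is then at most $\rho+O(1/n)$, which is below $c/2$ for large $n$.

As in Theorem~\ref{thm:main}, policy regret is measured here against the actual opponents. We make no claim about learners who know $T$ and have no policy regret against all possible opponents. Appendix~F of~\cite{ABMS19} notes that no algorithm has this guarantee against general adaptive adversaries.

\end{document}
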